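# Quasinormal Modes of Higher-Dimensional Kerr Black Holes: All Orders and a Transition at Large Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-overtone scalar quasinormal frequencies of singly spinning Kerr black holes in $D\ge5$ dimensions and find two regimes. In the first, the frequencies run parallel to the imaginary axis. We prove an expansion to all orders in the inverse overtone number, which begins with the formula of Kao and Tomino. In the second, which occurs at large spin for every $D\ge6$, that formula fails: the real part grows linearly with the overtone number. We derive the formula that replaces it. For $D=5,6,7$ the sign of one integral decides the regime, and for $D\ge8$ we treat small and large spin.

## 1 Introduction

A perturbed black hole rings down through a discrete set of complex frequencies, its quasinormal modes (QNMs); see [1] for a review. At large overtone number $n$ they can be found analytically. For a scalar field on a Schwarzschild black hole with surface gravity $\kappa$, Motl and Neitzke obtained [2]
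$$\omega_n=\frac{\kappa}{2\pi}\ln3-i\kappa\left(n+\tfrac12\right)+o(1)\tag{1}$$
in every dimension $D\ge4$. These modes run parallel to the imaginary axis. In anti-de Sitter space they follow an oblique line instead, with $\ln 2$ in the offset [3].

For the four-dimensional Kerr black hole, the numerical results of [4] were explained by Keshet and Hod [5] through a Bohr–Sommerfeld condition between two complex turning points; see also [6]. Hatsuda recently expanded these frequencies to arbitrary order, assuming the all-order form of that condition and testing it numerically [7]. He also described the crossover to (1) at small spin [8].

Less is known in higher dimensions. Kao and Tomino [9] applied the Keshet–Hod condition to black holes with one rotation parameter $a$ in any dimension, and evaluated it at leading order for $D=4,5,7$. This presupposes that the Stokes lines are arranged as in four dimensions. We know of no later work that examines this assumption or goes beyond leading order for $D\ge5$.

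In this paper we do both. Where the assumption holds, we prove the quantization condition to all orders. For $D\ge6$ and large $a$ it is false, because the point $r=0$ takes over the role of one turning point. The modes then leave the imaginary axis, although the spacetime is asymptotically flat. In particular, the seven-dimensional spectrum of [9], stated there without restriction on $a$, does not occur for $a^4\ge\mu$, where $\mu$ is the mass parameter.

## 2 Derivation of the asymptotic quasinormal frequencies

Put $k=D-5\ge0$ and $d=D-3$. The metric is [10]
$$ds^2=-\frac{\Delta}{\rho^2}(dt-a\sin^2\!\theta\,d\phi)^2+\rho^2\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+\frac{\sin^2\!\theta}{\rho^2}\big(a\,dt-(r^2+a^2)d\phi\big)^2+r^2\cos^2\!\theta\,d\Omega_{D-4}^2,$$
with $\rho^2=r^2+a^2\cos^2\theta$ and $\Delta=r^2+a^2-\mu r^{-k}$. We take $a>0$, and $a^2<\mu$ if $D=5$. The horizon $r_+$ is the positive zero of $\Delta$. We write
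$$\Omega_H=\frac a{r_+^2+a^2},\qquad \sigma=\frac1{2\kappa}=\frac{r_+^2+a^2}{\Delta'(r_+)},\qquad q_0=(r^2+a^2)^2-a^2\Delta,$$
$$P=r^k\Delta=r^k(r^2+a^2)-\mu,\qquad N=r^kq_0=r^d(r^2+a^2)+\mu a^2 .$$

Let $\lambda=i\omega$ and $\beta=\arg\lambda$, so that $\beta=0$ is the negative imaginary $\omega$ axis. A massless scalar field separates as $e^{-i\omega t+im\phi}(rP)^{-1/2}\psi(r)\Theta(\theta)Y_L$, where $Y_L$ is a spherical harmonic on $S^{D-4}$ [9, 11]. The separated equations are
$$H(c)\Theta\equiv(H_0+c^2\cos^2\theta)\Theta=\Lambda\Theta,\qquad c=a\lambda,\tag{2}$$
$$\psi''=Q\psi,\qquad Q=\frac{\lambda^2q_0-2iam\mu\lambda r^{-k}-a^2m^2}{\Delta^2}+\frac{\Lambda+a^2L(L+k)/r^2}{\Delta}+\frac{(\sqrt{rP})''}{\sqrt{rP}}.\tag{3}$$
Here $-H_0$ is the Laplacian of the unit $S^{D-2}$ at fixed $m$ and $L$.

**The angular eigenvalue.** For real $c$ we label the eigenvalues by $l=|m|+L,\ |m|+L+2,\dots$ Their behavior at large real $c$ is known [9, 11], but we need it for complex $c$.

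Set $c=\varrho\zeta$ and $\cos\theta=\xi/\sqrt\varrho$, and let $\varrho\to\infty$. For $\zeta>0$, the harmonic approximation [12] shows that $\varrho H^{-1}$ converges in norm to the inverse of the $d$-dimensional oscillator $-\nabla_\xi^2+\zeta^2\xi^2$ with angular momentum $L$. The identity
$$\operatorname{Re}\big(e^{-i\beta}\langle f,H(c)f\rangle\big)=\cos\beta\,\langle f,H(|c|)f\rangle$$
bounds $\varrho H^{-1}$ locally uniformly in $\operatorname{Re}\zeta>0$. By Vitali's theorem the convergence extends to that half-plane.

The oscillator levels are simple. Each eigenvalue therefore continues analytically to large $|c|$ with $|\beta|\le\pi/2-\epsilon$, and the rescaled resolvent is bounded on a small circle around it. Applying the resolvent to the truncated perturbation series gives, uniformly,
$$\Lambda\sim\sum_{j\ge0}\Lambda_jc^{1-j},\quad \Lambda_0=2(l-|m|)+d,\quad \Lambda_1=m^2-\frac{\Lambda_0^2+2d^2-(2L+d)(2L+d-4)}8 .\tag{4}$$
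The coefficient $\Lambda_1$ is the oscillator expectation value of $m^2+(\xi\partial_\xi)^2+d\,\xi\partial_\xi$. All our statements concern these branches of $\Lambda$.

It follows that $Q\sim\sum_j\lambda^{2-j}Q_j$, with
$$Q_0=\frac{q_0}{\Delta^2}=\frac{r^kN}{P^2},\qquad Q_1=\frac{a\Lambda_0}{\Delta}-\frac{2iam\mu r^{-k}}{\Delta^2},$$
$$Q_2=\frac{\Lambda_1+a^2L(L+k)/r^2}{\Delta}-\frac{a^2m^2}{\Delta^2}+\frac{(\sqrt{rP})''}{\sqrt{rP}},\qquad Q_j=\frac{a^{2-j}\Lambda_{j-1}}{\Delta}\quad(j\ge3).$$
The Riccati equation $p'+p^2=Q$ has two formal solutions $p^\pm=\sum_j\lambda^{1-j}p_j^\pm$, determined by
$$p_0^\pm=\pm\sqrt{Q_0},\qquad 2p_0p_j=Q_j-p_{j-1}'-\sum_{i=1}^{j-1}p_ip_{j-i}.\tag{5}$$

**Boundary conditions.** Write $[f,g]=fg'-f'g$ and $s=\sigma(\lambda-im\Omega_H)$. We use four solutions, normalized at the horizon and at infinity by
$$u_{\rm in}\simeq\frac{(r-r_+)^{1/2-s}}{\Gamma(1-2s)},\qquad u_h\simeq(r-r_+)^{1/2+s},\qquad u_{\rm out}\simeq e^{\lambda r},\qquad u_\infty\simeq e^{-\lambda r}.$$
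The first two are Frobenius series, and $u_\infty$ decays as $r\to+\infty$. The outgoing solution is continued from $\operatorname{Im}\omega>0$ across the positive $\omega$ axis. It is thus the solution that decays along $\arg(\lambda r)=\pi$, carried to the real axis at large $|r|$.

The QNMs with $\operatorname{Re}\omega>0$ are the zeros of $J=[u_{\rm out},u_{\rm in}]$. Those with $\operatorname{Re}\omega<0$ follow from the symmetry $(\omega,m)\to(-\bar\omega,-m)$. Values $\beta<0$ lie behind the branch cut of $J$ on the imaginary axis.

Let $M$ denote counterclockwise continuation around $r_+$. Then $Mu_h=-e^{2\pi is}u_h$, $Mu_{\rm in}=-e^{-2\pi is}u_{\rm in}$ and $[u_{\rm in},u_h]=\pi^{-1}\Gamma(1+2s)\sin2\pi s$. Expanding any solution $f$ in this basis gives
$$[f,Mf]=-\frac{2\pi i}{\Gamma(1+2s)}\,[f,u_h]\,[u_{\rm in},f].\tag{6}$$
This extends by continuity to integer $2s$. We also use the identity
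$$[f_1,f_3][f_2,f_4]=[f_1,f_2][f_3,f_4]-[f_2,f_3][f_4,f_1].\tag{7}$$

**The two regimes.** Let $r_t$ be the zero of $N$ in the first quadrant with $d\arg r_t+\arg(r_t^2+a^2)=\pi$. It is simple and unique, because the derivative of $\log[r^d(r^2+a^2)]$ with respect to $r^2$ has negative imaginary part there. The sector $0<\arg r<\arg r_t$ contains no zero of $N$ or $P$.

Define
$$z=x+iy=\int^r\frac{\sqrt{q_0}}{\Delta}\,dr,\qquad z=r+O(1/r)\quad(r\to+\infty).$$
Continuing through that sector, set $z_t=z(r_t)=x_t+iy_t$ and $z_0=z(0)=x_0+i\pi\sigma$. The quantity that separates the two regimes is
$$X=x_t-x_0=\operatorname{Re}\int_0^{r_t}\frac{\sqrt{q_0}}{\Delta}\,dr.\tag{8}$$

We call a curve vertical, horizontal or straight according to its image in the $z$-plane. The vertical curves are the anti-Stokes lines of [5, 9]. We call the inverse function $r(z)$ *regular* on a set if it continues holomorphically to that set from the real axis and avoids the zeros of $rNP$. For large negative $x$ it has period $2\pi i\sigma$, and one period is a circuit of $r_+$. Two arrangements will occur.

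* **(V)** $r(z)$ is regular on each of the half-planes $x\ge x_t$ and $x\le x_t$. The only exceptions are $z_t,\bar z_t$, where $r=r_t,\bar r_t$, and their periodic images in the left half-plane.
* **(O)** $D\ge6$, $X>0$, and $r(z)$ is regular on $x\ge x_t$, on $x\le x_0$, and on the trapezoid with vertices $\bar z_0,\bar z_t,z_t,z_0$. The only exceptions are these vertices, where $r=0,\bar r_t,r_t,0$, and the periodic images of $z_0$ in the left half-plane.

In both cases a vertical curve $\ell_o$ joins $\bar r_t$ to $r_t$ outside the horizon, and vertical curves $\ell_\pm$ run from $r_t,\bar r_t$ to $\pm i\infty$. In case (V) a further vertical curve $\ell_i$ joins the two turning points inside the horizon.

**Result.** *Fix $l,m,L$ and a sufficiently small $\epsilon>0$. In either case, the zeros of $J$ of large modulus with $-\epsilon\le\beta\le\pi/2-\epsilon$ are simple and form one sequence $\lambda_n=i\omega_n$.*

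*In case (V) they satisfy, to all orders,*
$$\sum_{j\ge0}b_j\lambda_n^{1-j}\sim n,\qquad b_j=\frac1{2\pi i}\oint_\gamma p_j^+\,dr.\tag{9}$$
*Here $\gamma$ is a thin counterclockwise loop around $\ell_o$, with $\sqrt{Q_0}>0$ where it crosses the real axis on the right. In particular,*
$$\omega_n=-i\,\frac{n-b_1}{b_0}+\frac{ib_2}{n}+O(n^{-2}),\tag{10}$$
$$b_0=\frac{2y_t}\pi,\qquad b_1=-\frac12+\oint_\gamma\frac{Q_1\,dr}{4\pi i\sqrt{Q_0}},\qquad b_2=\oint_\gamma\Big(\frac{Q_2}{2Q_0^{1/2}}-\frac{Q_1^2}{8Q_0^{3/2}}+\frac{Q_0'^2}{32Q_0^{5/2}}\Big)\frac{dr}{2\pi i}.$$

*In case (O) they satisfy*
$$\omega_n=\frac1T\Big[\pi\big(n+\tfrac12\big)+\frac i2\ln2+mT_m+i\Lambda_0T_\Lambda\Big]+O(n^{-2/3}),\tag{11}$$
$$T=\int\frac{\sqrt{q_0}}\Delta dr=X+i(y_t+\pi\sigma),\qquad T_m=\int\frac{\mu a\,r^{-k}dr}{\Delta\sqrt{q_0}},\qquad T_\Lambda=\int\frac{a\,dr}{2\sqrt{q_0}}.$$
*These integrals follow the straight segment from $\bar z_0$ to $z_t$. In the $r$-plane it starts at $0$, passes below $r_+$ and ends at $r_t$.*

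*The two cases occur as follows.*

| Dimension | (V) holds | (O) holds |
|---|---|---|
| $D=5$ | for all $a$ | never |
| $D=6$ | if $X<0$, which includes small $a$ | if $X>0$, which includes $a^3\ge5\mu/3$ |
| $D=7$ | if $X<0$, which includes $a^4\le\mu/12$ | if $X>0$, which includes $a^4\ge\mu$ |
| $D\ge8$ | for small $a/r_+$ | for large $a/r_+$ |

The first term of (10) is the result of [9]. The series (9) is invariant under $(\omega,m)\to(-\bar\omega,-m)$, so it describes the modes on either side of the cut. For $m=0$ it is purely imaginary in $\omega$ and does not decide on which side the zeros lie. In case (O), by contrast, $\operatorname{Re}\omega_n\simeq\pi nX/|T|^2$.

We first derive (9) and (11) for general $D$, and then establish the table.

**The WKB estimate.** Call a path *progressive* if $\operatorname{Re}(\lambda\,dz)\ge\delta|\lambda\,dz|$ along it, for a fixed $\delta>0$. Suppose that it starts at $z=\infty$ and that $r(z)$ is regular within a fixed distance of it. Then the solution that decays at the start of the path has no zeros on it, and $\psi'/\psi\sim p^+$ there. If the inequality holds for $-\lambda$, the same is true with $p^-$.

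This is standard [13], and we recall the proof. The function $\chi=Q_0^{1/4}\psi$ obeys $\chi_{zz}=(\lambda^2+O(\lambda))\chi$, with coefficients that stay bounded near $r_+$ and infinity. Let $Y$ be a truncation of the formal series for $\chi_z/\chi$ that solves the Riccati equation up to $O(\lambda^{1-K})$. The correction $e=\chi_z/\chi-Y$ satisfies
$$e(z)=-\int^z\exp\Big(-2\int_{z'}^zY\Big)\big(e^2+O(\lambda^{1-K})\big)\,dz' .$$
The kernel decays at a rate at least $\delta|\lambda|$ along the path. The contraction principle therefore gives $e=O(\lambda^{-K})$.

The estimate applies to $u_h$ and $u_\infty$ along horizontal lines. In particular $[u_\infty,u_h]\ne0$. It applies to $u_{\rm out}$ along rays that descend from the direction $\pi/2+2\epsilon$. For small $\epsilon$ these rays may lie slightly to the left of $\ell_+$, since $r(z)$ is regular along $\ell_+$ and near $r=\infty$.

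Set $\beta_*=0$ in case (V) and $\beta_*=\pi/2-\arg T$ in case (O). We claim that $J$ has no large zeros with $\beta\ge\beta_*+\epsilon$. For small $\delta'>0$, descend vertically to $z_t+\delta'$. Go straight to $\bar z_t-\delta'$ in case (V), or to $\bar z_0-\delta'$ in case (O), and then descend vertically again. This path is progressive. The solution $u_{\rm out}$ decays at its start. The solution $u_{\rm in}$ decays at its end, since each period multiplies it by $-e^{2\pi is}$. Their logarithmic derivatives are $p^+$ and $p^-$, so $J\neq0$.

**Case (V).** It remains to treat $|\beta|\le\epsilon$. We express the period as a cross-ratio of Wronskians, a device familiar from exact WKB analysis [14].

The curves $\ell_+,\ell_i,\ell_-$ divide $\gamma$ into four arcs, which we number counterclockwise starting on the right. To these arcs we attach the solutions
$$f_1=u_\infty,\qquad f_2=u_{\rm out},\qquad f_3=u_h,\qquad f_4=Mu_{\rm out},$$
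all regarded as functions on the disk bounded by $\gamma$. With $\sqrt{Q_0}$ continued along $\gamma$, their logarithmic derivatives are $p^-,p^+,p^-,p^+$ on the respective closed arcs.

For $f_1$ and $f_3$ this follows from horizontal paths. For the other two, note that $\ell_+\cup\ell_i\cup\ell_-$ is a single vertical line when seen from its left. For small $\epsilon$ a progressive path descends beside it, and horizontal branches of this path reach the second and fourth arcs. On the way to the fourth arc the path passes inside the horizon, which turns $u_{\rm out}$ into $Mu_{\rm out}$.

Evaluate each $[f_i,f_{i+1}]=\pm(p^+-p^-)f_if_{i+1}$ at the common endpoint of the two arcs. The Riccati equation gives $p^++p^-=-\big(\log(p^+-p^-)\big)'$, and $p^+-p^-$ has winding number one on $\gamma$. Hence
$$\frac{[f_2,f_3][f_4,f_1]}{[f_1,f_2][f_3,f_4]}\sim\exp\Big(-\oint_\gamma p^-dr\Big)=\exp\oint_\gamma p^+dr.\tag{12}$$

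Since $[f_2,f_3]\ne0$, eq. (6) shows that $J$ has the same zeros as $[f_2,f_4]$. Since $[f_1,f_3]\ne0$, eq. (7) shows that these are the points where the left side of (12) equals one. By Rouché's theorem there is exactly one simple zero for each large $n$, and it obeys (9). The expressions for $b_0,b_1,b_2$ follow from (5) after dropping total derivatives.

**Case (O).** Let $-\epsilon\le\beta\le\beta_*+\epsilon$. Equations (6) and (7) give the exact relation
$$J=\frac{\Gamma(1+2s)}{2\pi i}\,\frac{[u_{\rm out},u_\infty]}{[u_\infty,u_h]}\left\{2i\sin2\pi s+\frac{[u_{\rm out},u_h]\,[u_\infty,Mu_\infty]}{[u_{\rm out},u_\infty]\,[u_\infty,u_h]}\right\}.\tag{13}$$

Let $\varpi=(\lambda^2Q_0+\lambda Q_1)^{1/2}$ and $S=\int\varpi\,dr$. The braces in (13) do not depend on normalizations. We may therefore take $u_{\rm out},u_h\simeq\varpi^{-1/2}e^S$ and $u_\infty\simeq\varpi^{-1/2}e^{-S}$ on bounded parts of their paths, with relative error $O(1/\lambda)$. Then $[u_\infty,u_h]\simeq2$ and $[u_{\rm out},u_\infty]\simeq-2$.

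For the other two Wronskians we match to Bessel functions, as in [2]. Let $Z$ be $\pm S$, measured from $r=0$ or from the zero of $\varpi$ near $r_t$. Near $r=0$,
$$\varpi^2\propto r^k\big(1+O(r^k)\big),\qquad Q-\varpi^2=-\frac1{4r^2}+O(r^{k-2}),\qquad r^k=O\big(|Z/\lambda|^{2k/d}\big),$$
and $2k/d\ge2/3$. Near either point, $\chi=(dZ/dr)^{1/2}\psi$ therefore obeys
$$\chi_{ZZ}=\Big(1+\frac{\nu^2-1/4}{Z^2}+O\big(|\lambda|^{-2/3}|Z|^{-4/3}\big)\Big)\chi,\tag{14}$$
with $\nu=0$ at the origin and $\nu=1/3$ at the turning point.

Without the error term, the solutions that behave as $e^Z$ and decay along $\arg Z=\pm\pi$ are
$$\chi_\pm=\sqrt{2Ze^{\mp i\pi}/\pi}\;K_\nu(Ze^{\mp i\pi}),\qquad [\chi_-,\chi_+]=4i\cos\pi\nu .$$
The Wronskian follows from $K_\nu(Ze^{i\pi})+K_\nu(Ze^{-i\pi})=2\cos\pi\nu\,K_\nu(Z)$. The error term in (14) has integral $O(\lambda^{-2/3})$ along a ray down to $|Z|=1$ and along that circle. By Volterra iteration, a solution that arrives as $e^Z$ along a ray with $|\arg Z\mp\pi|<\pi/2$ equals $\chi_\pm+O(\lambda^{-2/3})$ on the circle, and likewise for its derivative.

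At the turning point take $Z=S-S_t$, where $S_t$ is the value of $S$ there. The solution $u_{\rm out}$ arrives along its tilted ray and matches $e^{S_t}\chi_+$. The solution $u_h$ arrives along the segment from $x_0$ to $z_t$ and matches $e^{S_t}\chi_-$. This segment is progressive because its slope is smaller than that of $T$. Thus
$$[u_{\rm out},u_h]\simeq-2ie^{2S_t}.$$

At the origin, let $S_\pm$ be the values of $S$ reached above and below $r_+$, and take $Z=S_\pm-S$. The residue at $r_+$ gives $S_+-S_-=2\pi is+O(1/\lambda)$. We bring $u_\infty$ in along the segments from $x_t$ to $z_0$ and to $\bar z_0$, whose slopes are again smaller in modulus than that of $T$. The two continuations match $\pm ie^{-S_\pm}\chi_\pm$, where the factors $\pm i$ come from $\varpi^{-1/2}$ in passing $r_+$. They differ by $M$, so
$$[u_\infty,Mu_\infty]\simeq4ie^{-S_+-S_-}.$$

By (13), the condition $J=0$ becomes
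$$1-e^{4\pi is}+2e^{2(S_t-S_-)}\big(1+O(\lambda^{-2/3})\big)=0,\tag{15}$$
where $S_t-S_-=\lambda T+\Lambda_0T_\Lambda-imT_m+O(1/\lambda)$. The second and third terms have sizes $e^{-4\pi\sigma|\lambda|\sin\beta}$ and $e^{2|\lambda T|\sin(\beta_*-\beta)}$. For $-\epsilon\le\beta\le\beta_*/2$ the third term dominates, so there are no zeros near the imaginary $\omega$ axis. For $\beta\ge\beta_*/2$ the second term is exponentially small, and Rouché's theorem gives (11).

As a check on the signs, consider $a=0$. There $u_{\rm out}$ is also reflected at the origin, so the last term of (15) is replaced by $4e^{4\pi is}$. This gives $e^{2\pi\omega/\kappa}=-3$, which is (1).

**Stokes lines for $D=5,6,7$.** We now set $a=1$. For $k\le2$, the only zero of $NP$ in the open first quadrant is $r_t$, because there $\arg[r^d(r^2+1)]<3\pi$ and $\arg[r^k(r^2+1)]<2\pi$. A circuit of $r_t$ replaces $z$ by $2z_t-z$. Hence every path in the quadrant reaches $r_t$ at $z=z_t$.

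On the imaginary axis $r=i\eta$, $\eta>0$, we have the following.

* For $D=5$, $Q_0>0$. The whole axis is vertical, with $x=0$.
* For $D=7$,
$$dz^2=\frac{\eta^2(\mu+\eta^4-\eta^6)}{(\eta^4-\eta^2-\mu)^2}\,d\eta^2 .$$
The axis is horizontal up to a simple zero and vertical beyond it. A pole divides the vertical part in two.
* For $D=6$, $dz^2=-i\eta F\,d\eta^2$ with $F=N/P^2$. Writing $b=\eta(1-\eta^2)$, we have
$$|P|^4F=\mu\big[\mu^2+(2\eta^2-1)b^2\big]+ib\big[(2-\eta^2)\mu^2+\eta^2b^2\big].\tag{16}$$
So $\operatorname{Im}F>0$ for $\eta<1$ and $\operatorname{Re}F>0$ for $\eta\ge1$. The axis is nowhere vertical.

Let $U=\{x>x_U\}$ and $C=\{x<x_C\}$ be the largest such half-planes on which $r(z)$ is regular. Each boundary line passes through a zero of $Q_0$. At that zero, the image of the half-plane fills the sector between two consecutive vertical directions [15].

Move a vertical line from $x=-\infty$ up to $x_C$, or from $x=+\infty$ down while $x\ge x_U$ and $x>0$. We claim that its image stays in $\operatorname{Re}r>0$, except that the boundary of $C$ may reach $r=0$ at $z_0$. A first contact with the imaginary axis would be of one of two kinds.

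1. It is a tangency, or it occurs at the simple zero for $D=7$. The line then contains a vertical piece of the axis. This is impossible, because each such piece ends at a finite pole or reaches infinity with $x=0$.
2. It occurs at the origin, with $D\ge6$. The only admissible sector is $|\arg r|<\pi/d$. It contains the start of the segment $(0,r_+)$, so the line is the boundary of $C$ and the point is $z_0$, up to a period.

Next we show that $x_U>0$. Otherwise $r(z)$ maps the right half-plane into itself. Julia's lemma then gives $\operatorname{Re}r\ge\operatorname{Re}z$. For $D\ge6$ this contradicts $r=z-1/(2z)+O(z^{-2})$. For $D=5$, reflection in the imaginary axis would make $r(z)$ entire and hence equal to $z$, which is false.

The boundary of $U$ therefore meets exactly the zeros $r_t,\bar r_t$, at $z_t,\bar z_t$, and $x_U=x_t$. It follows that $x_C\le x_t$, and also $x_C\le x_0$ because $(0,r_+)$ is horizontal. The claim now gives $x_C=\min(x_0,x_t)$. For $D=5$ there is no contact with the axis, so $X<0$ and (V) holds. For $D=6,7$, (V) holds if $X<0$. If $X>0$, we have obtained (O) apart from the trapezoid.

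**The sign of $X$.** For $\mu\to\infty$, that is for small spin,
$$z_t-z_0\simeq-\frac1\mu\int_0^{r_t}\sqrt{r^k(r^{d+2}+\mu)}\,dr .$$
This has argument $\pi+\pi d/(2d+4)$, so $X<0$.

For explicit bounds in $D=6,7$, put $v=r^2$. Integrate from $0$ to $r_t$ along the curve $d\arg r+\arg(1+v)=\pi$, on which $g=-\mu/[r^d(1+v)]$ decreases from $\infty$ to $1$. There
$$dz=-i\,\frac{v\sqrt{1+v}\,\sqrt{g-1}}{\big(d+(d+2)v\big)(1+gv)}\,\frac{|dg|}{g}=-ie^{i\vartheta}|dz|,$$
$$\vartheta=h(u_1)+\tfrac12h(1)-h\Big(\frac{d+2}d\Big),\qquad h(u)=\arg(1+uv),\qquad u_1=\frac{|v|^{d/2-2}|1+v|}{\mu}.\tag{17}$$
The function $h$ increases from $0$ to $\arg v$, so $|\vartheta|<\arg v\le2\pi/d$. Moreover $dx=\sin\vartheta\,|dz|$ and $dy=-\cos\vartheta\,|dz|$.

For $D=6$ we have $|1+v|^2\ge|v|$, so $u_1\ge1/\mu$. If $\mu\le3/5$, then $\vartheta\ge\frac12h(1)>0$ and $X>0$.

For $D=7$ we have $\operatorname{Re}v\ge0$, so $h$ is concave and $\vartheta\ge h(u_1)-h(1)$. If $\mu\le1$, then $u_1>1$ and $X>0$.

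In the other direction, $\frac12h(1)=h\big(1/(1+|1+v|)\big)$. So for $D=7$, $\vartheta<0$ whenever $|1+v|(1+|1+v|)\le\mu$. For $|v|\ge2$ this inequality follows from $|v|^2|1+v|\le\mu$. For $|v|<2$ it holds if $\mu\ge12$. Hence $X<0$ for $\mu\ge12$. The sign change of $\operatorname{Re}\omega$ found in [9] at $a\approx0.516\mu^{1/4}$ lies in this range, and is distinct from the transition studied here.

**The trapezoid for $D=7$.** Let $X>0$. Cut the first quadrant along $\ell_+$, so that $z$ is single valued on it. Sweep the upper half of the trapezoid by the segments from $x_0+i\tau\pi\sigma$ to $x_t+i\tau y_t$, $0\le\tau\le1$. Their images can leave the cut quadrant only through the imaginary axis.

Between the origin and the pole, that axis runs to the right from $z_0$ and then turns upward, so $y\ge\pi\sigma$. Beyond the pole it has $x=2x_t>x_t$. On the other hand $|\vartheta|<\pi/2$ in (17), so $y_t<\pi\sigma$. The segments therefore meet the axis only at $z_0$, and (O) holds.

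The integrals in (11) are now incomplete elliptic integrals. For example,
$$T=\int_0^{r_t^2}\frac{\sqrt{v^3+a^2v^2+\mu a^2}}{2(v^2+a^2v-\mu)}\,dv,$$
along a path passing below $r_+^2$. For $D=5,7$ the coefficients $b_j$ are complete elliptic integrals.

**The trapezoid for $D=6$.** We use the same sweep, but the segments may now cross the imaginary axis. By (16), $x$ increases from $x_0$ along that axis.

First we show that $x>x_t$ at $r=i$. On the hyperbola $r=\xi+i\eta$ with $\eta^2=1+3\xi^2$ and $\xi\ge0$, the quantity $w=r^3+r$ is real and nonpositive, and
$$dz^2=-\frac{w^2+(\mu-w)r}{4\eta^2(\mu-w)^2(3\xi+i\eta)^2}\,dw^2 .$$
The numerator has argument in $(0,\arg r]$. Since $|r|>2\xi$, we also have $\arg r<2\arg(3\xi+i\eta)\le\pi$. Hence the hyperbola is nowhere vertical.

It starts at $r=i$, outside the closure of $r(U)$, and ends inside $r(U)$. So $x-x_t$ is strictly monotone on it and vanishes at an interior point, which gives $x(i)\ne x_t$ for every $\mu$. For large $\mu$ we have $x(i)>x_0>x_t$. By continuity, $x(i)>x_t$ always. The segments can thus cross the axis only between $0$ and $i$.

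There they enter the quarter disk $|r|<1$, $\pi/2<\alpha<\pi$, where $\alpha=\arg r$. Its closure contains no pole, since the complex zeros of $P$ have $|r|^2=1+r_+^2$. On its circular side, with $b=2\cos\alpha\le0$,
$$|P|^4\operatorname{Im}F=2\mu b(\mu-b)\sin2\alpha\,(1+\cos2\alpha)\ge0 .$$
On its other two sides $F$ is real or is given by (16). By the minimum principle, $0<\arg F<\pi$ inside. In particular $N$ has no zero there.

In this region $dz=-r^{3/2}F^{1/2}\,d\log r$. A segment with direction $\varphi\in(-\pi/2,\pi/2)$ therefore has
$$\arg(d\log r)=\tfrac32(\alpha_0-\alpha)-\tfrac12\arg F,\qquad \alpha_0=\tfrac23(\pi+\varphi).\tag{18}$$
Consider an arc of a segment that enters the closed quarter disk and returns to the axis. By (18), $\alpha$ cannot increase past $\alpha_0$. At the return point (18) is nonpositive, which forces $\alpha_0<5\pi/6$. The right side of (18) then lies in $(-\pi/2,\pi/2)$, so $|r|$ increases along the arc, up to a final value below $1$. Thus no segment can make a first contact with the circular side or with the negative real axis. This proves (O).

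**Small and large spin for $D\ge8$.** In these limits the zeros and poles of $Q_0$ separate into several scales, and we follow straight lines from one scale to the next. In an intermediate annulus $Q_0\propto r^j(1+o(1))$ with $j\neq-2$. Each line below crosses it in the direction in which $|r|^{1+j/2}$ grows. Hence $z-z_t\propto r^{1+j/2}(1+o(1))$ along the line, and it enters the next scale near a fixed value of $\arg r$. It therefore suffices to check (V) or (O) in the limiting models. In each model the sector boundaries used below are straight, and the sectors are congruent under rotation.

Take first $\mu=1$ and $a\to0$. On the scale $r=a^{2/(d+2)}u$ we have $dz\propto-u^{k/2}\sqrt{1+u^{d+2}}\,du$. The sector $|\arg u|<\pi/(d+2)$ maps to an unbounded polygon, with angle $\pi d/(d+2)$ at the origin and $3\pi/2$ at each turning point. The turning points are thus joined by $\ell_i$, the base of an isosceles triangle with base angles $\pi/(d+2)$.

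The other two vertical lines from $r_t$ make angles $\pi$ and $2\pi$ with $\ell_i$. They escape to infinity in this sector and in the next, along $\arg u=\pi/(2d+2)$ and $3\pi/(2d+2)$.

On the scale $r\sim1$ we have $dz=r^d\,dr/(r^d-1)$. The sector $|\arg r|<\pi/d$ contains a vertical loop around $r_+$, which leaves the origin along $\arg r=\pm\pi/(2d+2)$. The region outside the $d$ rotated copies of this loop maps to the exterior of a regular $d$-gon. The first line follows the loop and is $\ell_o$. The second prolongs a side of the polygon to $i\infty$ and is $\ell_+$. On neither scale do the two regions they bound contain another zero or pole, so (V) holds.

Now take $r_+=1$ and $a\to\infty$. On the scale $r\sim1$ we have $dz=r^{k/2}dr/(r^k-1)$. Since $k\ge3$, the rays $\arg r=\pm\pi/k$ map to finite segments that meet on the real axis. The sector between them consists of the region $x\le x_0$ and a triangle.

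The turning point $r_t$ lies on the scale $r=a^{2/d}u$, which shrinks to the apex of this triangle in the $z$-plane. Integrating along the lower ray and restoring $r_+$ gives
$$T\to\frac{\pi r_+}{k\cos(\pi/k)}\,e^{i(\pi/2-\pi/k)}.\tag{19}$$

On that scale $dz\propto u\sqrt{1+u^{-d}}\,du$. The sector $|\arg u|<\pi/d$ maps to the plane with two right-angled wedges removed, whose vertices are $z_t$ and $\bar z_t$. The upper wedge spans the directions from $2\pi/d$ to $2\pi/d+\pi/2$. So $\ell_o$ exists, and its $d$ rotated copies form a closed polygon. The angles of this polygon are $\pi+4\pi/d$ on the side of $u=\infty$ and $2\pi-4\pi/d$ on the side of $u=0$. Both exceed $\pi$, so a straight line that leaves a vertex on either side never returns.

The upper side of the trapezoid leaves $r_t$ on the inner side, at an angle tending to $\pi-\pi/k$ from $\ell_o$. It continues along $\arg r=\pi/k$ to the origin. The line $\ell_+$ leaves on the outer side, at angle $\pi$. On the last scale $r\sim a$ we have $z\simeq\sqrt{r^2+a^2}$, so $\ell_+$ follows $x\simeq a$ to $i\infty$. It stays to the right of the remaining zeros and poles, which lie near $\pm ia$. This proves (O) and completes the table.

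## 3 Conclusion

We have found the high-overtone scalar spectrum of singly spinning Kerr black holes in five dimensions for every spin, and in six and seven dimensions for every spin with $X\ne0$. In higher dimensions we have found it for small and large spin. In regime (V), the leading formula of [9] is now proved and extended to all orders by (9). In regime (O), it must be replaced by (11), which describes two mirror sequences that recede from the imaginary axis. For $D\ge8$, eq. (19) shows that their angle with that axis tends to $\pi/(D-5)$ in the ultraspinning limit.

Several questions remain open. We have not shown that $X$ changes sign only once, although for $D=7$ every zero lies in $\mu/12<a^4<\mu$. We have not treated $X=0$, where the origin and both turning points should contribute together. For $D\ge8$ we expect the sign of $X$ to decide the regime at all spins, but we have not excluded interference from the additional turning points at intermediate spin. Angular branches with $\Lambda$ of order $c^2$ lie outside our analysis. Finally, the results are purely analytic, and it would be valuable to compare (10) and (11) with numerical spectra.

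## References

[1] E. Berti, V. Cardoso and A. O. Starinets, Class. Quantum Grav. 26 (2009) 163001, arXiv:0905.2975.

[2] L. Motl and A. Neitzke, Adv. Theor. Math. Phys. 7 (2003) 307.

[3] J. Natário and R. Schiappa, Adv. Theor. Math. Phys. 8 (2004) 1001.

[4] E. Berti, V. Cardoso and S. Yoshida, Phys. Rev. D 69 (2004) 124017.

[5] U. Keshet and S. Hod, *Analytic study of rotating black-hole quasinormal modes*, arXiv:0705.1179.

[6] U. Keshet and A. Neitzke, *Asymptotic spectroscopy of rotating black holes*, arXiv:0709.1532.

[7] Y. Hatsuda, *Systematic high overtone expansion of Kerr quasinormal modes*, arXiv:2610.38019.

[8] Y. Hatsuda, *The Schwarzschild–Kerr crossover of high overtone quasinormal modes*, arXiv:2611.31394.

[9] H.-c. Kao and D. Tomino, *Quasinormal modes of Kerr black holes in four and higher dimensions*, arXiv:0801.4195.

[10] R. C. Myers and M. J. Perry, Ann. Phys. 172 (1986) 304.

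[11] E. Berti, V. Cardoso and M. Casals, Phys. Rev. D 73 (2006) 024013.

[12] B. Simon, Ann. Inst. H. Poincaré A 38 (1983) 295.

[13] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974); M. V. Fedoryuk, *Asymptotic Analysis* (Springer, 1993).

[14] A. Voros, Ann. Inst. H. Poincaré A 39 (1983) 211; D. Gaiotto, G. W. Moore and A. Neitzke, Adv. Math. 234 (2013) 239.

[15] K. Strebel, *Quadratic Differentials* (Springer, 1984).
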